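\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[A Short Proof of Decay for the Teukolsky Equation]{A Short Proof of Decay for the Teukolsky Equation \\ in the Non-Extreme Kerr Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

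\begin{document}

\begin{abstract}
A short, self-contained proof is given of the theorem of Finster and Smoller that
azimuthal modes of Teukolsky waves of general spin on a non-extreme Kerr black hole,
with smooth and compactly supported initial data, decay locally uniformly in time.
The estimates are carried out after a Laplace transform in the radial variable, which makes
the potential real and convex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper gives an elementary proof of the decay theorem of Finster and Smoller~\cite{FS}
for the Teukolsky equation. The setting is the exterior~$r>r_1$ of a Kerr black hole of mass~$M$ and
angular momentum~$aM$. We consider a wave~$\phi$ of spin~$s \in \frac{1}{2}\Z$ whose Cauchy data
are smooth, have compact support in~$(r_1,\infty) \times S^2$, and consist of one azimuthal mode,
\beq \label{data}
(\phi, \partial_t \phi)\big|_{t=0} = e^{-ik\varphi}\, \big( \phi^{(0)}, \phi^{(1)} \big)(r,\vartheta)
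\eeq
(the equation and our conventions are given in Section~\ref{secprelim}).

\begin{Thm} \label{thmmain}
Let~$|a|<M$ and~$s, k \in \frac{1}{2}\Z$. Then the solution~$\phi$ of the Teukolsky equation with
the data~\eqref{data}, as well as each of its derivatives in~$t$ and~$r$, tends to zero
in~$L^\infty_{\rm loc}((r_1,\infty) \times S^2)$, both as~$t \to +\infty$ and as~$t \to -\infty$.
\end{Thm} \noindent
For~$s \geq 0$ and~$a \neq 0$, the statement for the pair~$(\phi, \partial_t \phi)$ is the main theorem of~\cite{FS}.

The Teukolsky equation~\cite{teukolsky} has no positive conserved energy, because of superradiance and
because its coefficients are complex for~$s \neq 0$.
Whiting~\cite{whiting} excluded exponentially growing modes by means of an integral transformation.
His result was extended to real frequencies in~\cite{SR, AMPW} and made quantitative, for
bounded frequencies, in~\cite{SR, TdC}. The passage from mode stability to decay requires estimates
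which are uniform at high and at low frequencies, and the long parts of the known proofs are devoted to them.
In~\cite{FS} they are obtained from a spectral decomposition of the non-selfadjoint angular
operator~\cite{FSspectral} and from WKB, Airy and parabolic cylinder approximations for a complex potential.
Shlapentokh-Rothman and Teixeira da Costa~\cite{SRTdC1, SRTdC2} treat the spins~$\pm 1$ and~$\pm 2$
by frequency-dependent multipliers for a transformed system of equations.
Millet~\cite{millet} treats all spins by microlocal Fredholm theory, estimates for normally hyperbolic trapping
and an analysis of the resolvent at low energy. The last three papers prove much more than
Theorem~\ref{thmmain}, namely decay rates without a restriction to one azimuthal mode.
Our purpose is only to reach Theorem~\ref{thmmain} by simpler means.

Two recent papers are close to our starting point. Petersen and Vasy~\cite{PV} identify Whiting's transformation
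with the Fourier transform of a mode which is extended by zero across the past horizon, and they deduce
mode stability for real frequencies from a flux identity on a half-line. He and Klainerman~\cite{HK}
write the transformation in physical space and use both ends of the transformed radial axis to
bound the flux through the horizon. They also announce a program of proving Morawetz estimates for the
transformed field and transferring them back. The transformed equation in Section~\ref{seclaplace}
and the two identities in Section~\ref{secout} are versions of those in~\cite{whiting, SR, TdC, PV, HK}.
To our knowledge, the way in which they are used in Sections~\ref{secreal} and~\ref{seccontour} is new.

The idea of the proof is to use Whiting's transformation for all the estimates, and not only for mode stability.
We first project onto finitely many angular modes (Section~\ref{secgalerkin}), so that
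the angular operator becomes a matrix, and take the Laplace transform in the retarded time and in the radius
(Section~\ref{seclaplace}). For a real frequency~$\omega$ and an angular eigenvalue~$\mu \geq 0$,
the result is an ODE with a real potential in the variable~$\eta$ dual to the radius.
Two observations then give a bound which is polynomial in~$\omega$ and~$\mu$, up to a logarithm
at~$\omega=0$ (Proposition~\ref{prpreal}).
First, on Whiting's half-line~$\eta>2\omega$ the potential is \emph{convex}. There is thus at most one barrier,
and monotonicity arguments bound the solution by its fluxes (Lemma~\ref{lemmahalf}).
No analysis of turning points or of trapping is needed.
Second, the wave is supported in~$r \geq r_1$, so that multiplication by~$r-M$ is a \emph{positive} operator.
Together with flux conservation, this extends the bound from the half-line to the whole transform
(Lemma~\ref{lemmainvert}). For complex frequencies a very crude bound is sufficient, because it serves only
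to move a contour onto the axis of real frequencies (Section~\ref{seccontour}).
Plancherel's theorem then gives decay (Section~\ref{secdecay}).

Only textbook results are quoted: the Cauchy problem for linear hyperbolic equations, the
Frobenius method, basic properties of Jacobi polynomials, and the Paley--Wiener theorem.
In particular, mode stability is not assumed.

\section{Preliminaries} \label{secprelim}
We use Boyer--Lindquist coordinates~$(t,r,\vartheta,\varphi)$ and set
\[ d = \sqrt{M^2-a^2} > 0\:, \qquad r_1 = M+d\:, \qquad z = r-M\:, \qquad \Delta = z^2-d^2 \:. \]
The exterior region is~$z>d$. The Regge--Wheeler coordinate~$u \in \R$ is defined
by~$du/dr = (r^2+a^2)/\Delta$, and we write~$\la \xi \ra = (1+|\xi|^2)^{1/2}$.
In the form used in~\cite{whiting, FS}, the Teukolsky equation reads
\beq \label{teukolsky}
\begin{split}
\Big( \partial_r \Delta \partial_r &- \frac{1}{\Delta} \big\{ (r^2+a^2)\, \partial_t + a \partial_\varphi - sz \big\}^2
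- 4s\, (r+ia\cos\vartheta)\, \partial_t \\
&+ \partial_{\cos\vartheta} \sin^2\vartheta\, \partial_{\cos\vartheta}
+ \frac{1}{\sin^2\vartheta} \big\{ a \sin^2\vartheta\, \partial_t + \partial_\varphi + is\cos\vartheta \big\}^2 \Big) \phi = 0 \:.
\end{split}
\eeq
It is invariant under~$(t,\varphi,s) \mapsto (-t,-\varphi,-s)$. Since we allow both signs of~$s$ and~$k$,
it suffices to consider the limit~$t \to +\infty$.

From now on we drop the factor~$e^{-ik\varphi}$. Then~\eqref{teukolsky} becomes~$T\phi=0$ with
\beq \label{Tdef}
T = \partial_r \Delta \partial_r - \frac{P^2}{\Delta} - 4\,(sr+iak)\, \partial_t - \A(\partial_t) \:,\qquad
P = (r^2+a^2)\, \partial_t - iak - sz \:,
\eeq
where the angular operator is
\begin{align}
\A(p) &= \A_0 - a^2p^2 \sin^2\vartheta - 2iap\, (k-s\cos\vartheta) \:, \label{Adef} \\
\A_0 &= -\partial_{\cos\vartheta} \sin^2\vartheta\, \partial_{\cos\vartheta} + \frac{(k-s\cos\vartheta)^2}{\sin^2\vartheta} \:. \notag
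\end{align}
Smoothness on~$S^2$ is meant in the sense of spin-weighted functions, this being the sense in which
the coefficients of~\eqref{teukolsky} are smooth at the poles. Thus the angular dependence has the form
\beq \label{smooth}
(1-\cos\vartheta)^{\frac{|k-s|}{2}}\, (1+\cos\vartheta)^{\frac{|k+s|}{2}} \times
\big(\text{smooth function of } \cos\vartheta \in [-1,1] \big) \:.
\eeq
In the geometric setting~$k-s$ is an integer. We never use this, and for the other values of~$k$ we
take~\eqref{smooth} as the definition of smoothness.

In the space~$\H = L^2((-1,1), d\cos\vartheta)$, the operator~$\A_0$ is non-negative and has an orthonormal
basis~$Y_0, Y_1, \ldots$ of smooth eigenfunctions (see Appendix~\ref{appangular}).
For~$j \in \N_0$ we let~$\H^j$ be the space with norm~$\|Y\|_j = \|(1+\A_0)^j\, Y\|$, and we
set~$\H^\infty = \bigcap_j \H^j$. By the standard theory of hyperbolic equations, $\phi$ is a smooth
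$\H^\infty$-valued function of~$(t,r)$, whose support in~$r$ stays in a compact subset
of~$(r_1,\infty)$ for bounded~$t$.

\section{Reduction to Finitely Many Angular Modes} \label{secgalerkin}
Let~$\chi(t)$ be smooth with~$\chi=0$ for~$t \leq 0$ and~$\chi=1$ for~$t \geq 1$.
Then~$T(\chi\phi)$ is smooth and has compact support.
Let~$\Pi_n$ be the orthogonal projection onto~$E_n = \operatorname{span}(Y_0,\ldots,Y_n)$, and
let~$\A_n(p)$ be the matrix~$\Pi_n \A(p)|_{E_n}$.
We define the Galerkin approximation~$\phi_n$ as the smooth $E_n$-valued solution of the hyperbolic system
\[ \Pi_n T \phi_n = \Pi_n T(\chi\phi) \:, \qquad \phi_n = 0 \quad \text{for~$t \leq 0$} \:. \]

\begin{Lemma} \label{lemmagalerkin}
There is a constant~$C$, independent of~$n$, such that~$\phi_n$ is supported in the
region~$|u| \leq \sqrt{2}\,t+C$ and satisfies~$\int \|\phi_n(t)\|^2\, du \leq C e^{Ct}$.
Moreover, $\phi_n \to \chi\phi$ in~$L^2_{\rm loc}(\R \times (r_1,\infty); \H)$.
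\end{Lemma}
\begin{proof}
Put~$\gamma = \Delta/(r^2+a^2)^2$. In terms of the unknown~$\tilde{\phi} = \sqrt{r^2+a^2}\,\phi$, the
operator~$-\gamma\, T$ takes the form
\[ (1-a^2\gamma \sin^2\vartheta)\, \partial_t^2 - \partial_u^2 + \gamma\, \A_0 + B_1 \partial_t + B_0 \]
with bounded functions~$B_0, B_1$ of~$u$ and~$\vartheta$. Here~$a^2\gamma \leq \frac{1}{2}$.
The usual energy estimate (cf.~\cite[Section~7.2]{evans}) for the density
\[ \big\la \partial_t \tilde{\phi}, (1-a^2\gamma\sin^2\vartheta)\, \partial_t \tilde{\phi} \big\ra
+ \|\partial_u \tilde{\phi}\|^2 + \gamma\, \la \tilde{\phi}, \A_0 \tilde{\phi} \ra + \|\tilde{\phi}\|^2 \]
holds for the projected system, with constants independent of~$n$. It gives the exponential bound and, when applied in cones,
a speed of propagation of at most~$\sqrt{2}$. The difference~$\phi_n - \Pi_n \chi\phi$ solves the projected system
with the source~$\Pi_n T (1-\Pi_n) \chi\phi$, which tends to zero in~$L^2$ on bounded time intervals.
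So the same estimate gives the convergence.
\end{proof}

We now pass to the retarded time~$\tau = t-u$. Choosing~$\varphi_*(r)$ with~$\varphi_*' = a/\Delta$, we write
\beq \label{gauge}
\chi\phi = \Delta^{\frac{s}{2}}\, e^{ik\varphi_*}\, \psi(\tau,z) \:,\qquad
\phi_n = \Delta^{\frac{s}{2}}\, e^{ik\varphi_*}\, \psi_n(\tau,z) \:.
\eeq
This substitution replaces~$\partial_t$ by~$\partial_\tau$ and~$\partial_r$ by~$\partial_z - P/\Delta$.
Hence~$T$ goes over to
\beq \label{Ldef}
L = \partial_z \Delta \partial_z - 2P\, \partial_z - \big( 2(1+2s)\,r + 4iak \big)\, \partial_\tau + s - \A(\partial_\tau) \:,
\eeq
and we obtain
\beq \label{Leq}
L\psi = F \:, \qquad \Pi_n L \psi_n = \Pi_n F \qquad \text{with} \qquad
F \in C_0^\infty\big(\R \times (d,\infty); \H^\infty \big) \:.
\eeq
The coefficients of~$L$ are polynomials in~$z$. Moreover, $\psi_n$ vanishes for~$\tau \leq -u$, and~$u \to -\infty$
as~$z \searrow d$. Therefore, the extension of~$\psi_n$ by zero to~$z \leq d$ is smooth and
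satisfies~\eqref{Leq} on all of~$\R^2$.

On the support of~$\phi_n$ we have~$\Delta^{\pm 1} \leq Ce^{Ct}$. By Lemma~\ref{lemmagalerkin}, there is
thus~$\sigma_0>0$, independent of~$n$, such that~$e^{-\sigma_0 t}\, \psi_n$ lies in~$L^1 \cap L^2(d\tau\, dz)$.
Since~$t = \tau+u \leq \tau + \frac{3}{2} z + C$, it follows that
\beq \label{apriori}
e^{-\sigma_0 (\tau + \frac{3}{2} z)}\, \psi_n \in L^1 \cap L^2(\R^2) \:.
\eeq

\section{The Transformed Equation} \label{seclaplace}
In view of~\eqref{apriori}, the Laplace transform
\beq \label{laplace}
\hat{\psi}_n(p,\xi) = \iint e^{-p\tau - \xi z}\, \psi_n(\tau,z)\, d\tau\, dz
\qquad \Big( \re p = \sigma_0,\; \re \xi > \tfrac{3}{2}\sigma_0 \Big)
\eeq
exists and is holomorphic in~$\xi$. It replaces~$\partial_\tau$, $\partial_z$ and~$z$ by~$p$, $\xi$
and~$-\partial_\xi$, respectively. Inserting~$r^2+a^2 = z^2+2Mz+2M^2-d^2$ in~\eqref{Ldef}, we find
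that~$\hat{\psi}_n(p,\cdot)$ solves an ODE of the form
\beq \label{ODE}
\hat{L}\Psi := (D\Psi')' + 2Q\, \Psi' + Z\, \Psi = \hat{F} \:,
\eeq
where the prime denotes the $\xi$-derivative and
\begin{align*}
D &= \xi\,(\xi-2p) \:, \qquad Q = 2Mp\,\xi - s\,(\xi-2p) \:, \\
Z &= 2Mp - s - 4Msp - d^2 D - 4M^2 p\, \xi + 2iak\, (\xi-2p) - \A \:.
\end{align*}
We shall study~\eqref{ODE} in two settings. In the \emph{matrix setting}, $\A=\A_n(p)$ and~$p$ lies in
\[ \mathbb{H} = \{ p \in \C \,:\, \re p \geq 0,\; p \neq 0 \} \:. \]
In the \emph{scalar setting}, $p=-i\omega$ with real~$\omega \neq 0$, and~$\A$ is a number~$\mu \geq 0$.
Since~$\A_n(-i\omega)$ is Hermitian and non-negative (Lemma~\ref{lemmaangular}), diagonalization reduces
the first setting to the second when~$p$ is imaginary. The right side of~\eqref{ODE} will always be
the Laplace transform in~$z$ of a test function supported in~$(d,\infty)$. So it is entire, and
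\beq \label{Fdecay}
e^{d\xi}\, \hat{F}(\xi) \;\text{ decays faster than any power of~$|\xi|$ in } \re \xi \geq 0 \:.
\eeq

Let~$g$ be any local branch of~$\xi^{-s} (\xi-2p)^{2Mp}$, so that~$g'/g = Q/D$.
Then~$v=g\Psi$ satisfies~$(Dv')' + (Z-Q'-Q^2/D)\,v = g\hat{F}$, that is,
\beq \label{whitingODE}
(Dv')' - \Big( d^2 D + 4M^2 p\; \frac{\xi\,(\xi-p)}{\xi-2p} - 2iak\,(\xi-2p) + s^2\, \frac{\xi-2p}{\xi} + \A \Big)\, v = g \hat{F} \:.
\eeq
This is Whiting's transformed radial equation. Apart from~$\A$, the spin enters it only through~$s^2$.

\section{Outgoing Solutions and Mode Stability} \label{secout}
\begin{Def} \label{defout}
A solution~$\Psi$ of~\eqref{ODE} is {\bf{outgoing}} if it is holomorphic in~$\C \setminus (-\infty,0]$, in particular at
the singular point~$\xi=2p$, and if for some constant~$c$
\beq \label{asy}
(\Psi, \Psi') = e^{-d\xi}\, \xi^{s-1-\alpha}\, \big( (c, -dc) + o(1) \big) \qquad \text{as~$\xi \to \infty$ in~$\re \xi \geq 0$} \:,
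\eeq
where~$\alpha = (2Mr_1\, p - iak)/d$.
\end{Def}

We begin with the energy inequality for~$\re p>0$.
\begin{Lemma} \label{lemmaenergy}
In the matrix setting, let~$\sigma = \re p>0$. Assume that~$\Psi$ is a holomorphic solution of~\eqref{ODE}
near the ray~$\{py : y \geq 2\}$ and that~$\Psi$, $\Psi'$ decay exponentially along this ray.
Then the functions~$(v,f)(y) = y^{-s} (y-2)^{2Mp}\, (\Psi,\hat{F})(py)$ satisfy
\[ \int_2^\infty \Big( y(y-2)\, \|\partial_y v\|^2 + M^2 |p|^2\, \|v\|^2 \Big)\, dy
\leq \frac{1}{M^2\sigma^2} \int_2^\infty \|f\|^2\, dy \:. \]
In particular, $\hat{F}=0$ implies~$\Psi=0$.
\end{Lemma}
\begin{proof}
On the ray, \eqref{whitingODE} becomes
\[ \partial_y \big( y(y-2)\, \partial_y v \big) - \Big( p^2 \rho - 2iakp\,(y-2) + s^2\, \frac{y-2}{y} + \A_n(p) \Big)\, v = f \]
with~$\rho = d^2 y(y-2) + 4M^2 y(y-1)/(y-2) \geq 8M^2$. We take the inner product with~$pv$, take the real part
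and integrate by parts. The boundary term at~$y=2$ vanishes, because it is of the order~$(y-2)^{4M\sigma}$.
The terms containing~$ip$ drop out, and~\eqref{Adef} gives
\[ \re \la pv, \A_n(p)\, v \ra \geq -\sigma a^2 |p|^2\, \|v\|^2 \:. \]
As~$\rho - a^2 \geq M^2$, the product of~$\sigma$ with the left side of the claimed inequality is at
most~$\int \|pv\|\, \|f\|\, dy$. The Schwarz inequality gives the result.
\end{proof}

Next we turn to the scalar setting. The replacement of~$\Psi(\xi)$ by~$\overline{\Psi(\bar{\xi})}$ maps outgoing
solutions for~$(\omega,k,\mu)$ to outgoing solutions for~$(-\omega,-k,\mu)$. We may therefore assume that~$\omega>0$.
On the imaginary axis we write~$\xi=-i\eta$, denote the $\eta$-derivative by a dot, and set
\[ x = \eta-2\omega \:,\qquad h = \eta x \:,\qquad g = |\eta|^{-s}\, |x|^{-2iM\omega} \:,\qquad v = g\Psi \:,\qquad f = g\hat{F} \:. \]
For~$\eta \neq 0, 2\omega$, equation~\eqref{whitingODE} becomes
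\beq \label{realODE}
\frac{d}{d\eta} (h \dot{v}) + (U-\mu)\, v = f
\eeq
with the real potential
\beq \label{Udef}
U = d^2 x^2 + \big( (2d^2+4M^2)\,\omega + 2ak \big)\, x + 12 M^2 \omega^2 + \frac{8M^2\omega^3}{x} - \frac{s^2 x}{x+2\omega} \:.
\eeq

\begin{Lemma} \label{lemmaflux}
For an outgoing solution, the flux
\beq \label{Jdef}
J := h \im (\bar{v} \dot{v}) = |\eta|^{-2s}\, \eta\, \Big( x \im \big(\overline{\Psi} \dot{\Psi} \big) - 2M\omega\, |\Psi|^2 \Big)
\eeq
is smooth for~$\eta \neq 0$ and satisfies~$\dot{J} = \im(\bar{v} f)$. Moreover,
\beq \label{Jvalues}
J(2\omega) = -M\, (2\omega)^{2-2s}\, |\Psi(2p)|^2 \:,\qquad J(\pm\infty) = d\, e^{\pm \pi\beta}\, |c|^2 \:,
\eeq
where~$\beta = (2Mr_1\omega+ak)/d$. In particular,
\beq \label{fluxid}
b^2 := J(+\infty) + |J(2\omega)| = \im \int_{2\omega}^\infty \bar{v} f\, d\eta \:.
\eeq
\end{Lemma}
\begin{proof}
The second expression in~\eqref{Jdef} follows from~$\dot{g}/g = -s/\eta - 2iM\omega/x$. It shows that~$J$ is smooth at~$\eta=2\omega$
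and gives its value there. The formula for~$\dot{J}$ holds because~$U-\mu$ is real.
The limits follow from~\eqref{asy}, since~$\alpha=-i\beta$ and~$|\xi^{i\beta}|^2 = e^{\pm\pi\beta}$ for~$\pm\eta>0$.
\end{proof}

\begin{Prp} \label{prpexist}
For every~$p \in \mathbb{H}$, equation~\eqref{ODE} with~$\A=\A_n(p)$ and the right side~$\Pi_n \hat{F}(p,\xi)$, where~$F$ is
the source in~\eqref{Leq}, has a unique outgoing solution~$\Psi_n(p,\xi)$.
For fixed~$\xi$, it is continuous in~$p \in \mathbb{H}$ and holomorphic for~$\re p>0$.
\end{Prp}
\begin{proof}
In the recursion for a power series solution at~$\xi=2p$, the $j$-th coefficient appears with the
factor~$2pj\,(j+4Mp)$, which is non-zero for~$j \geq 1$. By the Frobenius method, there is exactly one solution
which is holomorphic at~$2p$ and has a prescribed value~$c_0 \in E_n$ there. It extends to~$\C \setminus (-\infty,0]$, because this
simply connected set contains no other singular point.

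Near infinity we set~$\Psi = e^{-d\xi}\, \xi^{s-1-\alpha}\, \Theta$. By the choice of~$\alpha$ and by~\eqref{Fdecay},
the equation becomes
\[ \Theta'' - 2d\,\Theta' = \mathcal{R} := O(|\xi|^{-1})\, \Theta' + O(|\xi|^{-2})\, \Theta + O(|\xi|^{-2}) \:. \]
For given~$c \in E_n$ we solve the integral equations
\[ \Theta(\xi) = c - \int_0^\infty \Theta'(\xi+t)\, dt \:,\qquad \Theta'(\xi) = -\int_0^\infty e^{-2dt}\, \mathcal{R}(\xi+t)\, dt \]
in the region~$\re \xi \geq 0$, $|\xi| \geq R$. In the norm~$\sup (\|\Theta\| + |\xi|^{3/2}\, \|\Theta'\|)$, the right sides have
a Lipschitz constant~$O(R^{-1/2})$, locally uniformly in~$p$. For large~$R$ we thus obtain a solution with the asymptotics~\eqref{asy}.

Both families of solutions are affine in their parameters~$c_0$ and~$c$ and depend holomorphically on~$p$.
Matching their Cauchy data at the point~$R+1$ gives a square linear system for~$(c_0,c)$.
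It is uniquely solvable if the homogeneous equation has no outgoing solution other than zero, and this
also gives uniqueness. For~$\re p>0$, this condition holds by Lemma~\ref{lemmaenergy}.
For~$\re p=0$ we diagonalize~$\A_n(p)$. Then~\eqref{fluxid} with~$f=0$ yields~$\Psi(2p)=0$ and hence~$\Psi=0$.
\end{proof}

\section{Estimates for Real Frequencies} \label{secreal}
We fix the integers~$m = 2|s|+3$ and~$N = 2m+1$ and a compact interval~$I \subset (d,\infty)$ of positive length.
We also set~$\ell = \log(2+1/|\omega|)$. The following estimate is the core of the proof.

\begin{Prp} \label{prpreal}
There is a constant~$C=C(M,a,k,s,I)$ such that, in the scalar setting and for every smooth~$F(z)$ supported in~$I$,
an outgoing solution of~\eqref{ODE} satisfies
\[ |\Psi(\xi)| \leq C\, (1+|\omega|+\mu)^C\, \ell\; |\xi|^m\, \|F\|_{H^N} \qquad \text{for~$\re \xi \geq 1$} \:. \]
\end{Prp} \noindent
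As before we assume that~$\omega>0$. In this section, $C$ denotes constants which depend only on~$M,a,k,s$ and~$I$.
Since powers of~$K := 1+\omega+\mu$ are harmless, we write
\[ A \lesssim A' \qquad \text{for} \qquad A \leq C K^C A' \:. \]
Note that negative powers of~$\omega$ are \emph{not} absorbed in this notation.
In the next two subsections we assume that
\beq \label{hyp}
|\hat{F}(-i\eta)| \leq \la \eta \ra^{-N} \quad \text{for~$\eta \in \R$} \:,\qquad
|f(\eta)| \leq \la \eta \ra^{-2} \quad \text{for~$\eta \geq \omega$} \:.
\eeq
The general case is reduced to this one in Section~\ref{secreduce}.

\subsection{Estimates on the Half-Line}
\begin{Lemma} \label{lemmahalf}
Assume~\eqref{hyp}. Then there is~$\varepsilon \in (0,\omega]$ with~$\omega \lesssim \varepsilon$ such that
\begin{align}
|\Psi| + \omega\, |\dot{\Psi}| &\lesssim \omega^{s-1}\, \ell && \text{for~$|x| \leq \varepsilon$} \:, \label{half1} \\
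\eta\, |v| \lesssim \ell \:,\quad |J| &\lesssim \ell^2 && \text{for~$x \geq -\varepsilon$} \:. \label{half2}
\end{align}
\end{Lemma}
\begin{proof}
Let~$B=1+b$ with~$b$ as in~\eqref{fluxid}. We first bound~$v$ in terms of~$B$, and then close the estimate with the flux identity.

\smallskip \noindent
\emph{Step 1: Near~$x=0$.} We write~\eqref{ODE} as
\[ \frac{d}{d\eta} \big( g^2 h\, \dot{\Psi} \big) = g^2\, \big( \hat{F} - Z\Psi \big) \:. \]
For~$|x| \leq \omega$ we have~$\omega \leq \eta \leq 3\omega$, so that~$|g|$ is comparable to~$\omega^{-s}$. Moreover,
$|h| \geq \omega |x|$, $|Z| \lesssim 1$ and~$|\hat{F}| \leq C\omega^s$. Integrating from~$x=0$, we find for every~$\varepsilon \leq \omega$ that
\[ \omega \sup_{|x| \leq \varepsilon} |\dot{\Psi}| \lesssim \omega^s + \sup_{|x| \leq \varepsilon} |\Psi|
\leq \omega^s + |\Psi(2p)| + \varepsilon \sup_{|x| \leq \varepsilon} |\dot{\Psi}| \:. \]
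For~$\varepsilon = \omega/(CK^C)$ with large~$C$, the last term can be absorbed.
By~\eqref{Jvalues} we have~$|\Psi(2p)| \leq C\omega^{s-1} b$. Hence
\beq \label{step1}
|\Psi| + \omega\, |\dot{\Psi}| \lesssim \omega^{s-1} B \quad \text{for~$|x| \leq \varepsilon$} \:,\qquad
|v| + \omega\, |\dot{v}| \lesssim \frac{B}{\omega} \quad \text{at~$x=\varepsilon$} \:.
\eeq

\smallskip \noindent
\emph{Step 2: Near infinity.} The function~$w=\sqrt{h}\,v$ solves~$\ddot{w} + qw = f/\sqrt{h}$ with
\[ q = d^2 + \frac{4M^2\omega\,(x+\omega)}{x^2} + \frac{2ak}{\eta} - \frac{s^2}{\eta^2} - \frac{\mu}{h} + \frac{\omega^2}{h^2} \:. \]
For~$x \geq K$ we have~$|q-d^2| \leq CK/x$ and~$|\dot{q}| \leq CK/x^2$. Thus for~$X=CK \geq K$ with large~$C$, we have~$q \geq d^2/2$
on~$x \geq X$, and the integral of~$|\dot{q}|$ over this region is bounded by a constant.
The energy~$E=|\dot{w}|^2+q|w|^2$ satisfies
\[ |\dot{E}| \leq C\, |\dot{q}|\, E + 2\, |f| \sqrt{E} \:, \]
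and by~\eqref{asy} it tends to~$2d\, J(+\infty) \leq 2d\,b^2$ at infinity. Gr\"onwall's inequality gives~$E \leq CB^2$, and so
\beq \label{step2}
\eta\, \big( |v| + |\dot{v}| \big) \leq CB \qquad \text{for~$x \geq X$} \:.
\eeq
In particular, $h|\dot{v}| \lesssim B$ holds at both~$x=\varepsilon$ and~$x=X$.

\smallskip \noindent
\emph{Step 3: The interval~$\varepsilon \leq x \leq X$.} Each term in~\eqref{Udef} is convex for~$x>0$.
Hence~$[\varepsilon,X]$ is the union of three consecutive closed intervals, some of which may be empty, on which respectively
\[ \text{(i)}\;\; U \geq \mu,\; \dot{U} \leq 0 \:,\qquad \text{(ii)}\;\; U \leq \mu \:,\qquad \text{(iii)}\;\; U \geq \mu,\; \dot{U} \geq 0 \:. \]
On the two outer intervals we use the monotone energies familiar from the Sonin--P\'olya theorem (cf.~\cite[Section~7.31]{szego}).

In case~(i) we have~$x\dot{U} - U \leq -\mu \leq 0$. Since
\[ x\dot{U} - U = d^2x^2 - 12M^2\omega^2 - \frac{16M^2\omega^3}{x} + \frac{s^2x^2}{\eta^2} \:, \]
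this implies that~$x \leq C\omega$. The energy~$E_1 = h|\dot{v}|^2 + (U-\mu)|v|^2$ satisfies
\[ \dot{E}_1 = -\dot{h}\, |\dot{v}|^2 + \dot{U}\, |v|^2 + 2 \re \big( \bar{f} \dot{v} \big) \leq 2\, \frac{|f|}{\sqrt{h}}\, \sqrt{E_1} \:. \]
At~$x=\varepsilon$ we have~$U \lesssim 1$, so that~$\sqrt{E_1} \lesssim B/\omega$ by~\eqref{step1}.
As~$\int_0^{C\omega} h^{-1/2}\, dx \leq C$, the same bound holds on the whole interval.
Consequently, $h|\dot{v}| \leq \sqrt{h E_1} \lesssim B$.

In case~(iii), the function~$h\,(U-\mu)$ is non-negative and non-decreasing. Therefore, the
energy~$E_3 = |h\dot{v}|^2 + h\,(U-\mu)|v|^2$ satisfies
\[ \dot{E}_3 = |v|^2\, \frac{d}{d\eta} \big( h\,(U-\mu) \big) + 2 \re \big( \bar{f}\, h\dot{v} \big) \geq -2\, |f| \sqrt{E_3} \:. \]
Integrating backwards from~$X$ and using~\eqref{step2}, we again get~$h|\dot{v}| \leq \sqrt{E_3} \lesssim B$.

In case~(ii) we argue as in Kato's inequality. For~$\delta>0$, the function~$v_\delta = (|v|^2+\delta)^{1/2}$ satisfies~$|\dot{v}_\delta| \leq |\dot{v}|$ and
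\[ \frac{d}{d\eta} (h\dot{v}_\delta) = \frac{(\mu-U)\,|v|^2 + \re(\bar{v}f) + h\, \big( |\dot{v}|^2 - \dot{v}_\delta^2 \big)}{v_\delta} \geq -|f| \:. \]
Up to an error~$\int |f| \leq C$, the values of~$h\dot{v}_\delta$ thus lie between its values at the two end points of the interval.
At these points, the bound~$h|\dot{v}| \lesssim B$ is already known.

We conclude that~$h|\dot{v}_\delta| \lesssim B$ on all of~$[\varepsilon,X]$, uniformly in~$\delta$.
On this interval~$\eta^2 \lesssim h$, because~$\omega \lesssim \varepsilon$. Integrating from~$X$ and letting~$\delta \to 0$,
we obtain~$|v| \lesssim B/\eta$. By~\eqref{step1} and~\eqref{step2}, this bound holds for all~$x \geq -\varepsilon$.

\smallskip \noindent
\emph{Step 4: Closing the estimate.} We now know that
\[ \int_{2\omega-\varepsilon}^\infty |v|\,|f|\, d\eta \lesssim B \int_\omega^\infty \frac{d\eta}{\eta\, \la \eta \ra^2} \lesssim B\, \ell \:. \]
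Hence~\eqref{fluxid} gives~$b^2 \lesssim B\ell$, and thus~$B \lesssim \ell$. The bound for~$J$ follows by integrating~$|\dot{J}| \leq |v||f|$ from~$\eta=2\omega$.
\end{proof}

\subsection{Inverting the Transform}
We use the Paley--Wiener theorem in the following form~\cite[Theorem~19.2]{rudin}: a holomorphic function on~$\re \xi>0$ whose
$L^2$-norms on vertical lines are uniformly bounded is the Laplace transform of a function in~$L^2((0,\infty))$.

\begin{Lemma} \label{lemmainvert}
Assume~\eqref{hyp}. Then~$|\Psi(\xi)| \lesssim \ell\, |\xi|^m$ for~$\re \xi \geq 1$.
\end{Lemma}
\begin{proof}
Set
\[ \Phi = W\Psi \qquad \text{with} \qquad W(\xi) = \frac{\xi^m}{(\xi+\kappa)^{2m}} \:,\quad \kappa = \frac{4m}{d} \:, \]
and let~$\|\Phi\|$ denote the $L^2$-norm on the imaginary axis. The point~$\xi=0$ is a regular singular point of~\eqref{ODE} with
exponents~$0$ and~$2s$, so that~$\Psi$ and~$\Psi'$ are~$O(|\xi|^{-2|s|-2})$ there.
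Together with~\eqref{asy}, this shows that~$e^{d\xi}\Phi$ and~$e^{d\xi}\Phi'$ are~$O(\la \xi \ra^{-1})$ in the right half plane.
In particular, $\|\Phi\|$ is finite. By the Paley--Wiener theorem,
\beq \label{PW}
\Phi(\xi) = \int_d^\infty e^{-\xi z}\, G(z)\, dz \qquad \text{with} \qquad G,\, zG \in L^2 \:.
\eeq
Plancherel's theorem now gives the positivity on which the argument rests:
\[ \int_\R \im \big( \overline{\Phi} \dot{\Phi} \big)\, d\eta = 2\pi \int_d^\infty z\, |G|^2\, dz \geq d\, \|\Phi\|^2 \:. \]
Put~$S = \im(\overline{\Psi}\dot{\Psi})$. Then~$\im(\overline{\Phi}\dot{\Phi}) = |W|^2 S + |\Phi|^2 \im(\dot{W}/W)$, and we
have~$\im(\dot{W}/W) = 2m\kappa/(\kappa^2+\eta^2) \leq d/2$. Therefore,
\beq \label{positive}
\frac{d}{2}\, \|\Phi\|^2 \leq \int_\R |W|^2\, S\, d\eta \:.
\eeq

It remains to bound~$S$ from above. Solving~\eqref{Jdef} for~$S$ gives
\beq \label{Sform}
S = \frac{|\eta|^{2s}\, J}{\eta\, x} + \frac{2M\omega}{x}\, |\Psi|^2 \:.
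\eeq
Note that~$|\eta|+\omega \lesssim |x|$ whenever~$|x| \geq \varepsilon$. We use~\eqref{half1} for~$|x| \leq \varepsilon$, and
we use~\eqref{Sform} with~\eqref{half2} for~$x \geq \varepsilon$. This yields
\beq \label{S1}
S \lesssim \big( \eta^{2s-3} + \eta^{2s-2} \big)\, \ell^2 \qquad \text{for~$x \geq -\varepsilon$} \:.
\eeq
For~$x \leq -\varepsilon$, \emph{the last term in~\eqref{Sform} is non-positive}, so that~$S \lesssim |\eta|^{2s-2}\, |J|$.
To estimate~$J$ in this region, we integrate~$\dot{J}$ starting from~$2\omega-\varepsilon$ if~$\eta>0$, and starting from~$-\infty$ if~$\eta<0$.
By~\eqref{half2} and~\eqref{Jvalues}, the initial values satisfy
\beq \label{Jinit}
|J(2\omega-\varepsilon)| \lesssim \ell^2 \:,\qquad
J(-\infty) = e^{-2\pi\beta}\, J(+\infty) \leq e^{2\pi |ak|/d}\, J(+\infty) \lesssim \ell^2 \:.
\eeq
Moreover, by~\eqref{hyp} and the choice~$N=2m+1$,
\[ |\dot{J}| \leq |\eta|^{-2s}\, |\Psi|\, |\hat{F}| \leq C\, |\eta|^{-2s-m}\, \la \eta \ra^{-1}\, |\Phi| \:. \]
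In both cases we integrate in the direction of decreasing~$|\eta|$, and~$2s+m>0$. The Schwarz inequality thus
gives~$|J| \lesssim \ell^2 + |\eta|^{-2s-m}\, \|\Phi\|$, and hence
\beq \label{S2}
S \lesssim |\eta|^{2s-2}\, \ell^2 + |\eta|^{-m-2}\, \|\Phi\| \qquad \text{for~$x \leq -\varepsilon$} \:.
\eeq
The powers of~$|\eta|$ in~\eqref{S1} and~\eqref{S2} are all integrable against~$|W|^2 \leq C\, \eta^{2m} \la \eta \ra^{-4m}$.
So~\eqref{positive} gives~$\|\Phi\|^2 \lesssim \ell^2 + \|\Phi\|$, and therefore~$\|\Phi\| \lesssim \ell$.
Finally, for~$\re \xi \geq 1$ we have~$|\Phi(\xi)| \leq C\|\Phi\|$ by~\eqref{PW}, and~$1/|W(\xi)| \leq C|\xi|^m$.
\end{proof}

\subsection{General Sources} \label{secreduce}
\begin{proof}[Proof of Proposition~\ref{prpreal}]
Let~$\|F\|_{H^N}=1$, so that~$|\hat{F}(-i\eta)| \leq C\la \eta \ra^{-N}$. If~$s \leq 0$, or if~$\omega$ is bounded below by a
constant~$\omega_0>0$, then~\eqref{hyp} holds after dividing by a constant, and Lemma~\ref{lemmainvert} applies.

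In the remaining case of positive~$s$ and small~$\omega$, we remove the first~$2s$ Taylor coefficients of the source.
The only term in~$\hat{L}\xi^j$ of degree less than~$j$ is~$-2pj\,(j-2s)\,\xi^{j-1}$. Hence~$\hat{L}$ preserves the power series
which are divisible by~$\xi^{2s}$ (this is the Teukolsky--Starobinsky identity~\cite{chandra} in the present variables), and it acts
on the power series modulo~$\xi^{2s}$ as a matrix~$\mathbf{L}_0 + p\,\mathbf{L}_1$. The matrix~$\mathbf{L}_0$ is triangular with the diagonal entries
\[ -j\,(2s-1-j) - s - \mu \;\leq\; -s \:,\qquad j=0,\ldots,2s-1 \:. \]
Its other entries, and those of~$\mathbf{L}_1$, are independent of~$\mu$ and~$p$. So there is~$\omega_0>0$ such
that~$\mathbf{L}_0 + p\,\mathbf{L}_1$ has a uniformly bounded inverse for all~$\omega \leq \omega_0$ and~$\mu \geq 0$.

Fix test functions supported in~$I$ whose Laplace transforms agree with~$1, \xi, \ldots, \xi^{2s-1}$ modulo~$\xi^{2s}$.
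There is then a linear combination~$\psi_0$ of these functions, with bounded coefficients, such that~$\hat{F}_1 := \hat{F} - \hat{L}\hat{\psi}_0$
is divisible by~$\xi^{2s}$. This function is the transform of a function~$F_1$ supported in~$I$ with~$\|F_1\|_{H^N} \lesssim 1$. Hence
\[ |\hat{F}_1(-i\eta)| \lesssim \min\big( |\eta|^{2s}, \la \eta \ra^{-N} \big) \:, \]
so that~$\hat{F}_1/(CK^C)$ satisfies~\eqref{hyp}. We apply Lemma~\ref{lemmainvert} to the outgoing
solution~$(\Psi-\hat{\psi}_0)/(CK^C)$. Since~$|\hat{\psi}_0(\xi)| \leq C$ for~$\re \xi \geq 1$, the result follows.
\end{proof}

\begin{Corollary} \label{corsum}
For all~$j,\nu \in \N_0$ there is a constant~$C_{j\nu}$, depending on the source in~\eqref{Leq} but not on~$n$, such that
\[ \|\Psi_n(-i\omega,\xi)\|_j \leq C_{j\nu}\, \la \omega \ra^{-\nu}\, \ell\; |\xi|^m
\qquad \text{for~$\omega \in \R \setminus \{0\}$ and~$\re \xi \geq 1$} \:. \]
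\end{Corollary}
\begin{proof}
Choose~$I$ such that~$F$ is supported in~$\R \times I$. Set~$F_\omega(z) = \int e^{i\omega\tau} F(\tau,z)\, d\tau$
and~$\B = 1+\A_n(-i\omega)$. We apply Proposition~\ref{prpreal} to each component in an orthonormal eigenbasis of~$\B$ and sum the squares.
With an integer~$C$, this gives
\[ \|\B^j \Psi_n(-i\omega,\xi)\| \leq C\, \la \omega \ra^C\, \ell\; |\xi|^m\, \big\| \B^{j+C}\, \Pi_n F_\omega \big\|_{H^N(I;\H)} \:. \]
By Lemma~\ref{lemmaangular}, the powers of~$\B$ can be replaced on both sides by the same powers of~$1+\A_0$, at the cost
of powers of~$\la \omega \ra$. Finally, $F_\omega$ decays rapidly in~$\omega$ in each of the spaces~$H^N(I;\H^j)$.
\end{proof}

\section{Contour Deformation} \label{seccontour}
In this section we fix~$n$ and a point~$\xi$ with~$\re \xi = \xi_0 := 2\sigma_0+1$. \emph{The constants may now depend on~$n$ and~$\xi$.}

\begin{Lemma} \label{lemmacrude}
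For~$0 < \sigma = \re p \leq \sigma_0$,
\[ \|\Psi_n(p,\xi)\| \leq C\, \sigma^{-C}\, e^{C\la p \ra^3} \:. \]
\end{Lemma}
\begin{proof}
We apply Lemma~\ref{lemmaenergy} to~$\Psi_n(p,\cdot)$. The decay~\eqref{Fdecay} is uniform in the strip, and~$|p| \geq \sigma$.
Hence~$\int \|f\|^2\, dy \leq C\sigma^{-C}$. There is therefore a point~$y$ with
\[ 3+\frac{|\xi|}{|p|} \;\leq\; y \;\leq\; 4+\frac{|\xi|}{|p|} \]
at which~$\|v\| + \|\partial_y v\| \leq C\sigma^{-C}$. Since~$3 \leq y \leq C/\sigma$, a bound of the same form holds for~$\Psi_n$ and~$\Psi_n'$ at the point~$py$.
We join~$py$ to~$\xi$ by following the circle centered at the origin to the positive real axis and then
a straight segment. This path has length at most~$C\la p \ra$, and its distance from~$0$ and~$2p$ is at least one.
Along it~$|D| \geq 1$, the coefficients of~\eqref{ODE} are bounded by~$C\la p \ra^2$, and the source is bounded.
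Gr\"onwall's inequality gives the result.
\end{proof}

\begin{Prp} \label{prprep}
For almost all~$\tau \in \R$,
\beq \label{rep}
\int_d^\infty e^{-\xi z}\, \psi_n(\tau,z)\, dz = \frac{1}{2\pi} \int_\R e^{-i\omega\tau}\, \Psi_n(-i\omega,\xi)\, d\omega \:.
\eeq
\end{Prp}
\begin{proof}
Denote the left side by~$H(\tau)$. By~\eqref{apriori}, $e^{-\sigma_0\tau}H$ is square integrable.
For~$\re p=\sigma_0$, the ray~$\{py : y \geq 2\}$ lies in the half plane where~\eqref{laplace} converges, and along it~$\hat{\psi}_n$
and its derivative decay exponentially. Applying Lemma~\ref{lemmaenergy} to the difference, we find that~$\hat{\psi}_n(p,\cdot) = \Psi_n(p,\cdot)$.
Thus on the line~$\re p=\sigma_0$, the function~$\Gamma(p) := \Psi_n(p,\xi)$ is the Laplace transform of~$H$, and it is square integrable there.
On the imaginary axis, $\Gamma$ lies in~$L^1 \cap L^2$ by Corollary~\ref{corsum}.

For~$0<\delta \leq 1$ we set~$\Gamma_\delta(p) = e^{-\delta p^4}\, \Gamma(p)$. In the strip~$0 \leq \re p \leq \sigma_0$ we
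have~$\re p^4 \geq \frac{1}{2}|p|^4 - C$. So Lemma~\ref{lemmacrude} and Cauchy's theorem show that
\[ H_\delta(\tau) := \frac{1}{2\pi i} \int_{\re p=\sigma} e^{p\tau}\, \Gamma_\delta(p)\, dp \]
is independent of~$\sigma \in (0,\sigma_0]$ and that~$\|H_\delta(\tau)\| \leq C_\delta\, \sigma^{-C} e^{\sigma\tau}$.
Choosing~$\sigma=\sigma_0$ or~$\sigma=1/\tau$, we see that~$H_\delta$ decays exponentially as~$\tau \to -\infty$ and grows at most
polynomially as~$\tau \to +\infty$. Its Fourier transform is therefore the limit of~$\Gamma_\delta(\sigma-i\omega)$ as~$\sigma \searrow 0$,
in the sense of tempered distributions. By the continuity statement in Proposition~\ref{prpexist}, this limit agrees
with~$\Gamma_\delta(-i\omega)$ for~$\omega \neq 0$. Consequently, the difference
\[ H_\delta(\tau) - \frac{1}{2\pi} \int_\R e^{-i\omega\tau}\, \Gamma_\delta(-i\omega)\, d\omega \]
has a Fourier transform supported at the origin, so it is a polynomial in~$\tau$. By the Riemann--Lebesgue lemma, it
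tends to zero as~$\tau \to -\infty$. Hence it vanishes identically.
As~$\delta \to 0$, the functions~$\Gamma_\delta$ converge to~$\Gamma$ in~$L^2$ on both boundary lines of the strip. This gives~\eqref{rep}.
\end{proof}

\section{Proof of Decay} \label{secdecay}
\begin{Thm} \label{thmint}
For every compact interval~$I' \subset (r_1,\infty)$ and all~$\nu, l, j \in \N_0$,
\[ \int_0^\infty \int_{I'} \big\| \partial_t^\nu \partial_r^l\, \phi(t,r) \big\|_j^2\, dr\, dt < \infty \:. \]
\end{Thm}
\begin{proof}
The function~$\ell$ is square integrable near~$\omega=0$. So Proposition~\ref{prprep}, Corollary~\ref{corsum} and Plancherel's theorem give
\[ \int_\R \Big\| \partial_\tau^\nu \int e^{-\xi z}\, \psi_n(\tau,z)\, dz \Big\|_j^2\, d\tau \leq C\, |\xi|^{2m}
\qquad \text{for~$\re \xi=\xi_0$} \:, \]
with~$C$ independent of~$n$ and~$\xi$. We divide by~$|\xi|^{2m+2}$ and integrate over~$\im \xi$. This shows that
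the functions~$e^{-\xi_0 z}\, \partial_\tau^\nu \psi_n$ form a bounded sequence in the Hilbert space~$L^2(\R_\tau; H^{-m-1}(\R_z; \H^j))$.
By Lemma~\ref{lemmagalerkin}, $\psi_n \to \psi$ as distributions in the region~$z>d$. Weak compactness therefore yields, for~$l=-m-1$,
\beq \label{induct}
\zeta\, \partial_\tau^\nu \psi \in L^2\big(\R_\tau; H^l(\R_z; \H^j) \big) \qquad
\text{for all~$\nu, j \in \N_0$ and~$\zeta \in C_0^\infty((d,\infty))$} \:.
\eeq
The equation~$L\psi=F$ expresses~$\Delta\, \partial_z^2 \psi$ in terms of~$F$ and of terms with at most one $z$-derivative.
Hence~\eqref{induct} for one value of~$l$ implies~\eqref{induct} for~$l+1$, and so it holds for all~$l$.
Transforming back with~\eqref{gauge} and using that~$\chi=1$ for~$t \geq 1$, we obtain the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
By Theorem~\ref{thmint}, every Sobolev norm of~$\phi$ on the rectangle~$[t,t+1] \times I'$, with values in any~$\H^j$, tends to zero
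as~$t \to +\infty$. The Sobolev embedding theorem in the two variables~$(t,r)$ gives
\[ \sup_{r \in I'} \big\| \partial_t^\nu \partial_r^l\, \phi(t,r) \big\|_j \to 0 \:. \]
For large~$j$, the norm~$\|\cdot\|_j$ dominates the supremum over the sphere (Lemma~\ref{lemmaangular}).
The limit~$t \to -\infty$ follows from the symmetry noted after~\eqref{teukolsky}.
\end{proof}

\section{Concluding Remarks}
The proof makes no distinction between bounded and large frequencies, or between small and large angular eigenvalues.
Trapping occurs when~$\mu$ is close to the minimum of~$U$, but Step~3 in the proof of Lemma~\ref{lemmahalf} does not
depend on the position of~$\mu$ relative to this minimum. Also, the equation at frequency zero is never solved.
This is possible because smooth data allow for arbitrary polynomial losses in~$\omega$ and~$\mu$, and because
a logarithmic loss at~$\omega=0$ is square integrable.

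For the same reasons, the argument as it stands gives no sharp decay rates and no sharp count of derivatives.
As in~\cite{FS}, the constants depend on~$k$. Here the factor~$e^{2\pi|ak|/d}$ in~\eqref{Jinit}, which comes from the superradiant frequencies,
prevents summation over~$k$ for general smooth data. For results without these restrictions we refer to~\cite{SRTdC1, SRTdC2, millet}.
The condition~$d>0$ is used throughout, most visibly in~\eqref{positive}, so the extreme case is not covered.

\appendix
\section{Some Properties of the Angular Operator} \label{appangular}
Factoring out the weight in~\eqref{smooth} turns the eigenvalue equation for~$\A_0$ into Jacobi's differential equation.
The normalized eigenfunctions~$Y_l$ are thus multiples of this weight times the Jacobi
polynomials~$P_l^{(|k-s|,|k+s|)}(\cos\vartheta)$. They form an orthonormal basis of~$\H$, and the eigenvalues are
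\[ (l+l_0)(l+l_0+1) - s^2 \geq 0 \qquad \text{with} \qquad l_0 = \max(|k|,|s|) \:. \]
The function~$\cos\vartheta\; Y_l$ lies in the span of~$Y_{l-1}$, $Y_l$ and~$Y_{l+1}$, and~$\sup |Y_l|$ grows at most polynomially in~$l$
(see~\cite[Sections~3.2, 4.2, 4.3 and~7.32]{szego}).

\begin{Lemma} \label{lemmaangular}
For large~$j$, the space~$\H^j$ embeds in~$L^\infty$. For real~$\omega$, the matrix~$\A_n(-i\omega)$ is Hermitian and non-negative.
Moreover, for every~$j$ there is a constant~$C_j$, independent of~$n$ and~$\omega$, such that~$\B = 1+\A_n(-i\omega)$ satisfies
\[ C_j^{-1}\, \la \omega \ra^{-2j}\, \|Y\|_j \leq \|\B^j Y\| \leq C_j\, \la \omega \ra^{2j}\, \|Y\|_j \qquad \text{for all~$Y \in E_n$} \:. \]
\end{Lemma}
\begin{proof}
The embedding follows from the polynomial bound on~$\sup |Y_l|$. The second claim follows by integrating by parts in
\[ \A(-i\omega) = -\partial_{\cos\vartheta} \sin^2\vartheta\, \partial_{\cos\vartheta}
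+ \frac{(k - s\cos\vartheta - a\omega\sin^2\vartheta)^2}{\sin^2\vartheta} \:. \]
Multiplication by~$\cos\vartheta$ is tridiagonal in the basis~$(Y_l)$, with entries of modulus at most one, and is therefore bounded on each~$\H^j$.
The projection~$\Pi_n$ is a contraction on~$\H^j$. By~\eqref{Adef}, we thus have on~$E_n$
\[ \big\| (\B - 1 - \A_0)\, Y \big\|_j \leq C\, \la \omega \ra^2\, \|Y\|_j \:. \]
Consequently,
\[ \|\B Y\|_j \leq C\, \la \omega \ra^2\, \|Y\|_{j+1} \qquad \text{and} \qquad
\|Y\|_{j+1} \leq \|\B Y\|_j + C\, \la \omega \ra^2\, \|Y\|_j \:. \]
The two inequalities follow by induction on~$j$. For the lower bound we also use that~$\|\B^j Y\| \leq \|\B^{j+1} Y\|$, which holds because~$\B \geq 1$.
\end{proof}

\end{document}
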